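\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\de}{{\rm d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{A short proof of the entropy--moment bound\\ for log-concave random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marsiglietti and Kostina bounded the differential entropy of a log-concave random variable $X$ from below by its absolute moments. We prove their bound, with the same constants and the full range of exponents, by one application of Chebyshev's integral inequality. The symmetric case, the general case and the refinement for the variance all come from a single tail estimate. The proof needs neither the preservation of log-concavity under convolution nor a moment comparison lemma.

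Two complements follow. We give a short proof of the version for random vectors, with smaller constants. We also show that $\EE|X-Y|\le e^{h(X)-1}$ for an independent copy $Y$ of $X$, which leads to an elementary proof of the sharp entropy--variance inequality of Melbourne, Nayar and Roberto.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A random variable $X$ with density $f$ has differential entropy $h(X)=-\int f\log f$, and comparison with a Gaussian gives
\begin{equation}
h(X)\le \frac12\log\left(2\pi e\Var X\right). \label{eq:upper}
\end{equation}
For log-concave $f$, inequality \eqref{eq:upper} can be reversed up to an additive constant, as shown by Bobkov and Madiman \cite{BM11}. Marsiglietti and Kostina \cite{MK} improved the constant and allowed other moments. They proved that
\begin{equation}
h(X)\ge\log\frac{2\|X-\EE[X]\|_p}{\Gamma(p+1)^{\frac1p}}
\qquad\text{and}\qquad
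h(X)\ge\frac12\log(4\Var X), \label{eq:intro}
\end{equation}
where $p\ge1$ in general, and $p>-1$ when $X$ is symmetric. Their scalar bounds on entropy power, rate-distortion functions and channel capacity all rest on \eqref{eq:intro}.

The proof in \cite{MK} has two substantial ingredients. The first is the inequality $2f(0)\|X\|_p\le\Gamma(p+1)^{1/p}$ for symmetric log-concave $X$. It is obtained either from a lemma of Borell \cite{Borell} or, following Karlin, Proschan and Barlow \cite{KPB}, by counting the crossings of $f$ with an exponential density. The second is Pr\'ekopa's theorem \cite{P}, which shows that $X-Y$ is log-concave for an independent copy $Y$ of $X$, so that the first ingredient applies to it. Alternatively, one can use $h(X)\ge-\log f(\EE[X])$ and compare $X$ with a Laplace variable in the convex order (see \cite{F99,GMPP}). This gives the first bound in \eqref{eq:intro} for $p\ge1$, but gives the second only with $2$ in place of $4$.

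Later work found optimal constants by longer arguments. Madiman, Nayar and Tkocz \cite{MNT} showed that the uniform distribution is extremal for symmetric $X$ and $0<p\le2$. Melbourne, Nayar and Roberto \cite{MNR} showed that every log-concave $X$ satisfies
\begin{equation}
h(X)\ge1+\frac12\log\Var X. \label{eq:MNR}
\end{equation}
Both proofs reduce by localization to piecewise log-affine densities, and then verify an explicit inequality in the remaining parameters.

In this paper, we obtain all of \eqref{eq:intro} from the tail estimate
\begin{equation}
\PP(|X-Y|>t)\le\exp\left(-2t\,e^{-h(X)}\right),\qquad t\ge0. \label{eq:tail}
\end{equation}
A single use of Chebyshev's integral inequality replaces both ingredients of \cite{MK}. We never need to know that $X-Y$ is log-concave, and no crossings are counted.

Several ideas in the argument are borrowed. Passing to $X-Y$ and using $h(X)\ge-\log\int f^2$ are steps taken from \cite{MK}, where they are traced to \cite{BM13}. The monotonicity of hazard rates, and their integration to exponential tail bounds, are classical in reliability theory \cite{BMP}. Our use of Chebyshev's inequality is a relative of the $2\times2$ composition formula of total positivity \cite{Sch}. What we add is a choice of functions for which this inequality bounds the hazard rate of $|X-Y|$ directly, with exactly the constant required.

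Section \ref{sec:main} states the results. Section \ref{sec:entropy} contains the whole proof of \eqref{eq:intro}. Sections \ref{sec:vector} and \ref{sec:sharp} are complements, devoted to random vectors and to a strengthening of \eqref{eq:MNR}.

\section{Main results}
\label{sec:main}

\subsection{Lower bounds on the differential entropy}

A random vector $X$ in $\R^n$ is \emph{log-concave} if it has a density $f$ with $\log f\colon\R^n\to[-\infty,\infty)$ concave. It is \emph{symmetric} if $f$ is even. Log-concave densities are bounded and decay exponentially, so the entropies and moments below are finite. Logarithms are natural.

For $p>-1$ we write $\|Z\|_p=(\EE|Z|^p)^{1/p}$, with the limiting value $\|Z\|_0=\exp\EE\log|Z|$. Throughout, $\mathcal E$ is an exponential random variable of mean $1$. Thus $\|\mathcal E\|_p=\Gamma(p+1)^{1/p}$, again read as a limit at $p=0$.

The following statement combines Theorems 1 and 3 of \cite{MK}.

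\begin{thm}[Marsiglietti and Kostina]\label{main}
Let $X$ be a log-concave random variable.

$\mathrm{1)}$ If $X$ is symmetric, then for every $p>-1$,
\begin{equation}
h(X)\ge\log\frac{2\|X\|_p}{\Gamma(p+1)^{\frac1p}}. \label{eq:sym}
\end{equation}
The uniform distribution gives equality in the limit $p\downarrow-1$.

$\mathrm{2)}$ Without symmetry, for every $p\ge1$,
\begin{equation}
h(X)\ge\log\frac{2\|X-\EE[X]\|_p}{\Gamma(p+1)^{\frac1p}}. \label{eq:gen}
\end{equation}

$\mathrm{3)}$ At $p=2$, one has the stronger bound $h(X)\ge\log\big(2\sqrt{\Var X}\big)$.
\end{thm}

\subsection{Extension to random vectors}

A random vector is \emph{unconditional} if its density is invariant under changing the sign of any coordinate. We write $K_X$ for the covariance matrix and $|K_X|$ for its determinant.

\begin{thm}\label{vector}
Every symmetric log-concave random vector $X$ in $\R^n$ satisfies
\begin{equation}
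h(X)\ge\frac n2\log\frac{|K_X|^{\frac1n}}{c(n)} \label{eq:vec}
\end{equation}
with $c(n)=\frac n2$. For unconditional $X$, one may take $c(n)=\frac12$.
\end{thm}

\begin{remark}
Theorem 4 of \cite{MK} is \eqref{eq:vec} for $n\ge2$ with the larger constants $\frac{e^2n^2}{4\sqrt2(n+2)}$ and $\frac{e^2}2$. It is deduced there from bounds on isotropic constants \cite{Ball,BN}, which we do not use. Far deeper methods give a constant independent of $n$ \cite{KL}, and the recent preprint \cite{OAI} announces the value $e^{-2}$ for all log-concave vectors.
\end{remark}

\subsection{The sharp constant for $p\ge1$}

\begin{thm}\label{sharp}
Let $X$ be a log-concave random variable and $Y$ an independent copy. Then, for every $p\ge1$,
\begin{equation}
h(X)\ge\log\frac{e\,\|X-Y\|_p}{\Gamma(p+1)^{\frac1p}}, \label{eq:sharp}
\end{equation}
with equality for $X=\mathcal E$.
\end{thm}

\begin{remark}
Since $\|X-Y\|_p\ge\|X-\EE[X]\|_p$, the factor $2$ in \eqref{eq:gen} can be replaced by $e$. The case $p=2$ of \eqref{eq:sharp} is \eqref{eq:MNR}. The range $p\ge2$ also follows from \cite{MNR} and \cite{KPB}; we know of no earlier proof for $1\le p<2$.
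\end{remark}

\section{Lower bounds on the differential entropy}
\label{sec:entropy}

Our tool is Chebyshev's integral inequality: if $\rho,u,v$ are nonnegative functions on an interval, $u$ is non-decreasing and $v$ is non-increasing, then
\begin{equation}
\int\rho\cdot\int uv\rho\ \le\ \int u\rho\cdot\int v\rho. \label{eq:cheb}
\end{equation}
To see it, integrate $u(x)v(x)+u(y)v(y)\le u(x)v(y)+u(y)v(x)$ against $\rho(x)\rho(y)$.

\begin{lemma}\label{key}
Inequality \eqref{eq:tail} holds for every log-concave random variable $X$ and independent copy $Y$.
\end{lemma}

\begin{proof}
Let $f$ and $F$ be the density and the distribution function of $X$, and let $J$ be the interior of the interval $\{f>0\}$. For $t\ge0$, the tail and the density of $X-Y$ are
\begin{equation}
T(t)\triangleq\PP(X-Y>t)=\int F(x)f(x+t)\,\de x,
\qquad
-T'(t)=\int f(x)f(x+t)\,\de x. \label{eq:T}
\end{equation}
Both integrands vanish almost everywhere outside $J$.

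The increments of the concave function $\log f$ are non-increasing. Hence, on $J$,
\[
v(x)=\frac{f(x+t)}{f(x)}\ \text{ is non-increasing},
\qquad
u(x)=\frac{F(x)}{f(x)}=\int_0^\infty\frac{f(x-s)}{f(x)}\,\de s\ \text{ is non-decreasing}.
\]
Apply \eqref{eq:cheb} with $\rho=f^2$. Writing $a=\int f^2$ and using $\int Ff=\frac12$, we get
\begin{equation}
a\,T(t)\le-\tfrac12\,T'(t).
\end{equation}
Thus $e^{2at}T(t)\le T(0)=\frac12$, that is, $\PP(|X-Y|>t)\le e^{-2at}$. Finally, $a=\EE[f(X)]\ge e^{\EE[\log f(X)]}=e^{-h(X)}$ by Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{key}, $|X-Y|$ is stochastically smaller than $\frac12e^{h(X)}\mathcal E$. On nonnegative variables, $\|\cdot\|_p$ respects the stochastic order for every $p$ (for $p<0$, both $x^p$ and $x^{1/p}$ are decreasing). Therefore
\begin{equation}
\|X-Y\|_p\le\tfrac12\,e^{h(X)}\,\Gamma(p+1)^{\frac1p},\qquad p>-1. \label{eq:diff}
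\end{equation}
Each assertion now follows from a lower bound on the left side.

1) An even log-concave density is a non-increasing function of $|x|$, so among intervals of a given length the centered one has the largest mass. Conditioning on $Y$ gives $\PP(|X-Y|\le t)\le\PP(|X|\le t)$, and so $\|X-Y\|_p\ge\|X\|_p$. For $X$ uniform on $[-\frac b2,\frac b2]$, the right side of \eqref{eq:sym} is $\log b-\frac1p\log\Gamma(p+2)$, which tends to $\log b=h(X)$ as $p\downarrow-1$.

2) For $p\ge1$, Jensen's inequality in $Y$ gives $\|X-Y\|_p\ge\|X-\EE[X]\|_p$.

3) For $p=2$, we have $\|X-Y\|_2=\sqrt{2\Var X}$ and $\Gamma(3)^{1/2}=\sqrt2$.
\end{proof}

\section{Extension to random vectors}
\label{sec:vector}

We first record two scalar facts. In the notation of Section \ref{sec:entropy}, put $S=1-F$. The ratio $S(x)/f(x)=\int_0^\infty f(x+s)/f(x)\,\de s$ is non-increasing on $J$, so $\log S$ is concave there. As $S$ vanishes to the right of $J$, it follows that for $t\ge0$,
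\begin{equation}
x\mapsto S(x+t)/S(x)\ \text{ is non-increasing on }J. \label{eq:S}
\end{equation}
For symmetric $X$, this gives $\frac12S(s+t)\le S(s)S(t)$ for all $s,t\ge0$. Integrating in $s$ and $t$ yields the classical inequality
\begin{equation}
\EE[X^2]\le2\,(\EE|X|)^2. \label{eq:12}
\end{equation}

In this section only, we use Pr\'ekopa's theorem \cite{P}: if $X$ is log-concave in $\R^n$ and $\theta\neq0$, then $\langle X,\theta\rangle$ is log-concave. The proof below applies Jensen's inequality at a barycenter, as in \cite{F97}. The use of an orthant follows the treatment of unconditional convex bodies by Bobkov and Nazarov \cite{BN}.

\begin{proof}[Proof of Theorem \ref{vector}]
The set $A=\{f\ge e^{-h(X)}\}$ is convex, and $\vol(A)\le e^{h(X)}$ because $\int f=1$. Let $H$ be a half-space $\{x:\langle x,\theta\rangle>0\}$ or, if $X$ is unconditional, an orthant. By symmetry, conditioning on $X\in H$ does not change the law of $f(X)$. So the point $z_H=\EE[X\mid X\in H]$ satisfies
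\[
\log f(z_H)\ge\EE[\log f(X)\mid X\in H]=-h(X),
\]
that is, $z_H\in A$.

For a half-space, \eqref{eq:12} gives
\[
\langle z_H,\theta\rangle=\EE|\langle X,\theta\rangle|\ge\sqrt{\tfrac12\langle K_X\theta,\theta\rangle}.
\]
Comparing support functions, the closure of $A$ contains the image of the Euclidean unit ball under $(K_X/2)^{1/2}$. That ball contains a cube of side $2/\sqrt n$. Hence $e^{h(X)}\ge\vol(A)\ge(2/n)^{n/2}|K_X|^{1/2}$.

For the orthants, the points $z_H$ are $(\pm\EE|X_1|,\dots,\pm\EE|X_n|)$, and $A$ contains the box with these vertices. Here $K_X$ is diagonal, so \eqref{eq:12} gives $e^{h(X)}\ge\prod_{i}2\,\EE|X_i|\ge2^{n/2}|K_X|^{1/2}$.
\end{proof}

\section{The sharp constant for $p\ge1$}
\label{sec:sharp}

We need a reverse arithmetic--geometric mean inequality. For concave functions it is due to Favard \cite{Fav}, but two monotonicity conditions suffice.

\begin{lemma}\label{favard}
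Let $w\colon(0,1)\to(0,\infty)$ be such that $w(y)/y$ is non-increasing and $w(y)/(1-y)$ is non-decreasing. Then
\begin{equation}
\log\left(2\int_0^1w\right)\le1+\int_0^1\log w.
\end{equation}
\end{lemma}

\begin{proof}
Let $y,y',\lambda\in(0,1)$ and $z=\lambda y+(1-\lambda)y'$. Using the first hypothesis if $z\le y$, and the second if $z\ge y$, we get
\begin{equation}
w(z)\ge\min\left\{\frac zy,\frac{1-z}{1-y}\right\}w(y)\ge\lambda w(y). \label{eq:w}
\end{equation}
For $s\in(0,1)$, let $q(s)=\max\{\tau:\vol\{w\ge\tau\}\ge1-s\}$. This is the non-decreasing rearrangement of $w$: it is positive and has the same distribution as $w$. By \eqref{eq:w},
\[
\{w\ge\lambda q(s)\}\supset\lambda\,\{w\ge q(s)\}+(0,1-\lambda).
\]
Adding an interval to a nonempty bounded set increases its measure by at least the length of the interval. So the right side has measure at least $\lambda(1-s)+1-\lambda=1-\lambda s$. Hence $q(\lambda s)\ge\lambda q(s)$, which says that $s/q(s)$ is non-decreasing.

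Now \eqref{eq:cheb} with $\rho=q$, $u=s/q$ and $v=1/q$ gives $\int q\cdot\int s/q\le\frac12$. By Jensen's inequality,
\[
-1-\int_0^1\log w=\int_0^1\log\frac s{q(s)}\,\de s
\le\log\int_0^1\frac s{q(s)}\,\de s\le-\log\left(2\int_0^1w\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $m=\EE|X-Y|$. Integrating \eqref{eq:T}, we have for $t\ge0$,
\[
R(t)\triangleq\EE(|X-Y|-t)_+=2\int_t^\infty T=2\int F(x)S(x+t)\,\de x.
\]
In particular, $m=R(0)=2\int FS$.

Let $p=1$. Since $F$ is an increasing bijection from $J$ to $(0,1)$, we may define $w$ by $w(F(x))=F(x)S(x)/f(x)$. At $y=F(x)$, the two ratios in Lemma \ref{favard} are $S(x)/f(x)$ and $F(x)/f(x)$, so the lemma applies. As $F(X)$ is uniform on $(0,1)$,
\[
2\int_0^1w=2\int FS=m,\qquad\int_0^1\log w=h(X)-2.
\]
Therefore $m\le e^{h(X)-1}$.

Let $p>1$. By \eqref{eq:S}, we may apply \eqref{eq:cheb} on $J$ with $\rho=fS$, $u=F/f$ and $v(x)=S(x+t)/S(x)$. Since $\int fS=\frac12$ and $\int f(x)S(x+t)\,\de x=T(t)$, the result is
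\[
R(t)\le2m\,T(t)=-m\,R'(t).
\]
Hence $R(t)\le me^{-t/m}=\EE(m\mathcal E-t)_+$. Multiplying by $p(p-1)t^{p-2}$ and integrating over $t>0$, we obtain
\begin{equation}
\|X-Y\|_p\le m\,\Gamma(p+1)^{\frac1p}. \label{eq:gini}
\end{equation}
Together with the case $p=1$, this proves \eqref{eq:sharp}.

If $X=\mathcal E$, then $h(X)=1$ and $|X-Y|$ has the law of $\mathcal E$, so equality holds.
\end{proof}

\begin{remark}
Inequality \eqref{eq:gini} is known: it follows from \cite{KPB} and \cite{P}. At $p=2$ it compares the standard deviation with the Gini mean difference, an ordering studied recently by Mohammed \cite{Moh}. The step that replaces localization in the proof of \eqref{eq:MNR} is Lemma \ref{favard}.
\end{remark}

\section{Conclusions}

The scalar entropy bounds of Marsiglietti and Kostina for log-concave variables follow from one observation: $F(x)/f(x)$ and $f(x+t)/f(x)$ are monotone in opposite directions, and so are negatively correlated under the weight $f^2$. Two further uses of Chebyshev's inequality, together with a rearrangement, give the sharp entropy--variance inequality. In higher dimension, their bound follows by locating a few barycenters in one level set of the density.

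\end{document}
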